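\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Ggn}{G_{g,n}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Simp}{Simp}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question $\star$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
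\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Classifying fine compactified universal Jacobians]{A direct proof of the classification of fine compactified universal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fava classified the fine compactified universal Jacobians over $\Mb$ by universal stability conditions, showed that they are finite in number up to translation, and found the pairs $(g,n)$ for which all of them are semi-classical. We give short proofs of these results. They do not use the classification of the compactified Jacobians of a single nodal curve, on which the earlier proofs rest, and they need no computer calculation in genus $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a self-contained proof of the two main theorems of Fava's article \cite{Fav}. The first describes all fine compactifications of the universal Jacobian in combinatorial terms. The second answers the following form of a question of Pagani and Tommasi \cite[Section~10]{PT2}.

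\begin{question}
For which $(g,n)$ is each fibre of each fine compactified universal Jacobian defined by a numerical polarisation compatible with the morphisms of stable graphs?
\end{question}

Fix an algebraically closed field $k$ and integers $g,n\geq0$ with $2g-2+n>0$. Let $\Simp^d_{g,n}\to\Mb$ be the relative moduli space of simple, torsion-free sheaves of rank $1$ and degree $d$ on the universal curve \cite{AK,Est,Mel}. A \emph{degree $d$ fine compactified universal Jacobian of type $(g,n)$} is a nonempty open substack $\Jb\subset\Simp^d_{g,n}$ which is proper over $\Mb$.

Numerical polarisations were introduced by Oda and Seshadri \cite{OS}. Universal constructions were given by Caporaso \cite{Cap} for $n=0$, and by Melo \cite{Mel} and Kass--Pagani \cite{KP} in general. Pagani and Tommasi found further examples in genus $1$ \cite{PT1}, and then described all fine compactified universal Jacobians by means of stability assignments \cite{PT2}. On a single curve, Viviani \cite{Viv} identified these assignments with his $V$-stability conditions. Fava's \emph{universal stability conditions} (Definition~\ref{def:universal}) are the universal version of the latter.

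Such a condition $\m$ assigns an integer to each topological type of a pair $(X,Y)$, where $X$ is a stable \emph{vine curve} (a curve with two irreducible components, both smooth) and $Y$ is a component of $X$. It determines a locus $\Jb(\m)$ of stable sheaves (Definition~\ref{def:stable}). In the other direction, given $\Jb$, let $\m(\Jb)$ assign to each type the least degree on $Y$ of a sheaf of $\Jb$ on $X$, over all pairs $(X,Y)$ of that type.

\begin{maintheorem}[{\cite[Theorem~A]{Fav}}]\label{thmA}
The assignments $\Jb\mapsto\m(\Jb)$ and $\m\mapsto\Jb(\m)$ are mutually inverse bijections between degree $d$ fine compactified universal Jacobians and degree $d$ universal stability conditions of type $(g,n)$.
\end{maintheorem}

The Jacobians whose fibres are as in Question~$\star$ are called \emph{semi-classical} (Definition~\ref{def:semi}).

\begin{maintheorem}[{\cite[Theorem~B]{Fav}}]\label{thmB}
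Fix $d\in\ZZ$.
\begin{enumerate}
\item[1.] All degree $d$ fine compactified universal Jacobians of type $(g,n)$ are semi-classical exactly in the following cases:
\[
g\leq1;\qquad n=0;\qquad g=2\text{ and }n\leq5;\qquad (g,n)=(3,1).
\]
\item[2.] The degree $d$ fine compactified universal Jacobians of type $(g,n)$ form finitely many orbits under translation by the group $\mathrm{PicRel}^0_{g,n}(\ZZ)$ of line bundles of relative degree $0$ on the universal curve.
\end{enumerate}
\end{maintheorem}

In \cite{Fav}, Theorem~\ref{thmA} is deduced from the main theorems of \cite{PT2} and \cite{Viv}. The more recent proof of Fava, Pagani and Viviani \cite{FPV3}, which also covers non-fine compactifications, rests on \cite{FPV1,FPV2}. Both routes first classify the smoothable compactified Jacobians of an arbitrary nodal curve. To do so they decompose these into orbits of the generalised Jacobian, show that the orbits form a stability assignment, and identify stability assignments with $V$-stability conditions.

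We need none of these three steps. The properness of $\Jb$ is used to examine curves with two or three components, and this shows that $\m(\Jb)$ is a stability condition. Openness gives $\Jb\subset\Jb(\m(\Jb))$, and equality follows because the larger stack is separated and irreducible. The properness of $\Jb(\m)$ comes from a count of multidegrees.

For Theorem~\ref{thmB}, the proof in \cite{Fav} quotes \cite{PT1} for $g=1$ and \cite{PT2} for $n=0$, splits $(3,1)$ into six cases, and relies on computer calculations by Wells for $g=2$, $n\leq5$. Here the cases $n=0$ and $(3,1)$ follow from one short argument, and the computation is replaced by Proposition~\ref{prop:theta}. One graph with four vertices gives the counterexamples for all $g\geq3$.

We take for granted the basic properties of $\Mb$ and of Picard schemes and torsion-free sheaves of nodal curves, the existence of $\Simp^d_{g,n}$, the valuative criteria and the matrix-tree theorem. Everything else is proved.

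\subsection{Acknowledgement of sources}
Several ingredients are known, although we reprove them. Lemma~\ref{lem:count} is due to Barmak (see \cite[Section~4]{PT2} and \cite[Theorem~1.17]{Viv}). The sheaves of Lemma~\ref{lem:tree} correspond to Viviani's generalised break divisors, and the link between properness and chip-firing classes is central to \cite{PT2}. Separatedness is proved in the usual way \cite{Lan,Est}, and the push-forward from a regular model is a special case of results of Esteves and Pacini \cite{EP}. The principle that nested compactified Jacobians coincide is also used in \cite{FPV2}. Lemma~\ref{lem:cycle} is essentially \cite[Proposition~3.15]{PT1}, and Lemma~\ref{lem:GLL} is due to Graham, Lin and Lin \cite{GLL}. The counterexamples and the finiteness argument are streamlined versions of Fava's.

\section{Stability conditions on graphs}

\subsection{Graphs}
Graphs are finite and may have loops and multiple edges. Except in Lemma~\ref{lem:count}, $\Gamma$ is a connected graph, with vertex set $V$. A set $Y\subset V$ is \emph{biconnected} if $Y$ and $Y^c$ are nonempty and induce connected subgraphs. The number of edges between $Y$ and $Y^c$ is $\val(Y)$. A \emph{triangle} is a partition of $V$ into three biconnected sets.

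Let $\Ggn$ be the set of stable graphs of genus $g$ with $n$ markings. The \emph{type} of a biconnected set $Y$ of such a graph is $\tau=(e,h,A)$, where $e=\val(Y)$, and $h$ and $A$ are the total genus and the set of markings of the induced subgraph. The complement has type $\tau^c=(e,g+1-e-h,A^c)$. We put $\kappa(Y)=2h-2+e$. This is the degree of the dualising sheaf, so it extends to an additive function on all subsets of $V$.

Preimages under a contraction preserve biconnectedness and type. Hence the set $\D_{g,n}$ of all types is the set of types of the components of stable vine curves.

We write $c(\Gamma)$ for the number of spanning trees of $\Gamma$.

\begin{lemma}\label{lem:count}
Let $S\subset\ZZ^V$. Suppose that for each spanning tree $T$ there is $D_T\in\ZZ^V$ such that $D_T+\sum_{a\notin T}v_a\in S$ for every choice of an endpoint $v_a$ of each edge $a\notin T$. Then $|S|\geq c(\Gamma)$.
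\end{lemma}

\begin{proof}
We use induction on the number of edges. We may assume that $S$ is finite and that some edge $a$ has distinct endpoints $v,w$, since the claim is clear otherwise. The image $S'$ of $S$ in $\ZZ^{V(\Gamma/a)}$ satisfies the hypothesis for $\Gamma/a$. The set $S''=\{D: D+v,\,D+w\in S\}$ satisfies it for $\Gamma\setminus a$. Each fibre of $S\to S'$ lies on a line parallel to $v-w$, so it has more points than pairs of points differing by $v-w$. Therefore
\[
|S|\geq|S'|+|S''|\geq c(\Gamma/a)+c(\Gamma\setminus a)=c(\Gamma).\qedhere
\]
\end{proof}

\subsection{Stability conditions and polarisations}

\begin{definition}\label{def:universal}
A \emph{stability condition of characteristic $\chi\in\ZZ$} on $\Gamma$ is an integer-valued function $u$ on the biconnected sets such that
\begin{enumerate}
\item[(i)] $u(Y)+u(Y^c)=\chi-1$ for every $Y$;
\item[(ii)] $u(Y_1\cup Y_2)-u(Y_1)-u(Y_2)\in\{0,1\}$ for every triangle $(Y_1,Y_2,Y_3)$.
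\end{enumerate}
A \emph{degree $d$ universal stability condition} is a function $\m:\D_{g,n}\to\ZZ$ such that $u(e,h,A):=\m(e,h,A)-h$ defines a stability condition of characteristic $\chi=d+1-g$ on each $\Gamma\in\Ggn$.
\end{definition}

Given (i), condition (ii) is equivalent to
\begin{equation}\label{eq:triangle}
u(Y_1)+u(Y_2)+u(Y_3)\in\{\chi-2,\chi-1\}.
\end{equation}
In the universal case it suffices, by contraction, to impose (i) and (ii) on loopless graphs with two and three vertices respectively. Written in terms of $\m$, these are the two axioms of \cite[Definition~2.4]{Fav}. From now on we work with $u$ in place of $\m$.

\begin{lemma}\label{lem:subdivide}
Let $u$ be a stability condition on $\Gamma$, and set $u(\emptyset)=0$ and $u(V)=\chi-1$. If $\Gamma'$ is a subdivision of $\Gamma$, then $u'(Y)=u(Y\cap V)$ is a stability condition on $\Gamma'$.
\end{lemma}

\begin{proof}
If $Y$ is connected in $\Gamma'$, then $Y\cap V$ is empty or connected in $\Gamma$. So $u'$ is defined, and it satisfies (i). A triangle of $\Gamma'$ either restricts to a triangle of $\Gamma$ or has a member disjoint from $V$. In the second case the sum in \eqref{eq:triangle} equals $\chi-1$.
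\end{proof}

\begin{definition}\label{def:semi}
A \emph{polarisation} on $\Gamma$ is a function $\phi:V\to\RR$ with sum $\chi$. We extend it additively to subsets. It \emph{induces} $u$ if $u(Y)<\phi(Y)<u(Y)+1$ for all biconnected $Y$. For $\Gamma\in\Ggn$, it is \emph{compatible} if its value on a biconnected set depends only on the type of the set.

A universal stability condition, and the corresponding Jacobian, are \emph{semi-classical} if the condition is induced on each $\Gamma\in\Ggn$ by a compatible polarisation.
\end{definition}

This is the notion of \cite[Definitions~2.14, 2.19 and~3.6]{Fav}, where the polarisation is written as $\phi+\kappa/2$. Compatibility is phrased there through pairs of morphisms $\Gamma\to\Gamma'$. The two formulations agree, because two biconnected sets have the same type exactly when they are the preimages of one vertex under two morphisms to a vine graph.

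Recall that the edges of $\Gamma$ are partitioned into \emph{blocks}, two distinct edges being in the same block if they lie on a common cycle. Let $\Gamma_B$ be obtained by contracting all edges outside the block $B$.

\begin{lemma}\label{lem:blocks}
Each biconnected set of $\Gamma$ is the preimage of a biconnected set of some $\Gamma_B$. Given a polarisation $\phi_B$ on each $\Gamma_B$, there is a polarisation on $\Gamma$ which pushes forward to all of them.
\end{lemma}

\begin{proof}
Any two edges joining a biconnected set to its complement lie on a common cycle, which proves the first claim. Fix a vertex $v_0$. On $\Gamma_B$, the function $\phi_B-\chi v_0$ has sum zero, so it is the boundary of a real $1$-chain $z_B$ supported on $B$. Take $\phi=\chi v_0+\partial\sum_Bz_B$.
\end{proof}

When $B$ is a bridge we shall always choose $\phi_B=u+\frac12$. Thus, in constructing a compatible polarisation which induces a universal stability condition, we may ignore the types with $e=1$.

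\subsection{Cycles and theta graphs}
This subsection is needed only for Part~1 of Theorem~\ref{thmB}.

\begin{lemma}\label{lem:cycle}
On a cycle, every stability condition is induced by a polarisation.
\end{lemma}

\begin{proof}
Subtracting $\chi$ from $u(Y)$ whenever $Y$ contains a fixed vertex, we may assume $\chi=0$. Orient the cycle. For distinct edges $a,b$, let $u_{ab}$ be the value of $u$ on the set of vertices between $a$ and $b$, and put $u_{aa}=-\frac12$. By (i), $u_{ab}=-1-u_{ba}$. By \eqref{eq:triangle}, $u_{ab}+u_{bc}+u_{ca}\in\{-2,-1\}$ for distinct edges in either cyclic order. Hence $u_{cb}-u_{ca}-u_{ab}$ lies in $\{0,1\}$ for $c\neq a,b$, and it equals $\frac12$ for $c=a,b$.

Let $z_b$ be the average of $u_{cb}$ over all edges $c$. Then $u_{ab}<z_b-z_a<u_{ab}+1$. Give the vertex between consecutive edges $a,b$ the value $z_b-z_a$.
\end{proof}

A \emph{theta graph} consists of two vertices $p,q$ joined by three internally disjoint chains of edges. Its biconnected sets are cut out either by two edges of one chain, or by one edge of each chain.

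\begin{proposition}\label{prop:theta}
Let $u$ be a stability condition on a theta graph with at most $8$ edges. Suppose that $u(\{p\}\cup C)=u(\{q\}\cup C)$ whenever $C$ is a (possibly empty) union of interiors of chains. Then $u$ is induced by a polarisation with $\phi(p)=\phi(q)$.
\end{proposition}

\begin{proof}
Let $E_1,E_2,E_3$ be the edge sets of the chains, of sizes $\ell_1\geq\ell_2\geq\ell_3$. Either $\ell_3=1$, or $\ell_3=2$ and $\ell_1+\ell_2\leq6$. For $a\in E_1$, $b\in E_2$ and $\epsilon\in\{0,1\}$, let $Y(a,b,\epsilon)$ consist of $p$, the vertices between $p$ and $a$, those between $p$ and $b$, and, if $\epsilon=1$, the interior of the third chain.

A polarisation is described by its value $\delta$ on the interior of the third chain (so $\delta=0$ if $\ell_3=1$), and by real numbers $(z_a)_{a\in E_1\cup E_2}$, unique up to a common constant, such that
\[
\phi(Y(a,b,\epsilon))=z_a-z_b+\epsilon\delta.
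\]
Its value on the set of vertices between two edges $a,a'$ of $E_1$, or of $E_2$, is $\pm(z_a-z_{a'})$. Let $P$ be the set of polarisations inducing $u$. It is open, convex and bounded.

\smallskip
\emph{Step 1: $P$ is nonempty.} If $\ell_3=1$, the graph has the same biconnected sets as the cycle $E_1\cup E_2$, and Lemma~\ref{lem:cycle} applies. So let $\ell_3=2$, and put $\ell=\ell_2\in\{2,3\}$.

Apply Lemma~\ref{lem:cycle} to the first chain, with the other two contracted. It shows that the conditions on the differences $z_a-z_{a'}$, for $a,a'\in E_1$, are consistent. They say precisely that the numbers $z_a+s$ ($a\in E_1$, $s\in\ZZ$) occur in a certain order. List these numbers in that order as $(x_i)_{i\in\ZZ}$, and list those for $E_2$ as $(y_j)_{j\in\ZZ}$. After shifting $\delta$ by an integer, we are looking for $\delta\in(0,1)$ and increasing sequences with $x_{i+\ell_1}=x_i+1$ and $y_{j+\ell}=y_j+1$, such that each $x_i-y_j+\epsilon\delta$ is a non-integer with a prescribed integer part $w(i,j,\epsilon)$.

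By (ii), $w$ is non-decreasing in $i$ and non-increasing in $j$, and $w(i,j,1)-w(i,j,0)\in\{0,1\}$. Put $r_\epsilon(i)=\max\{j:w(i,j,\epsilon)\geq0\}$. The requirements become
\[
y_{r_\epsilon(i)}<x_i+\epsilon\delta<y_{r_\epsilon(i)+1}.
\]
The points $(r_0(i),r_1(i))$ increase weakly with $i$ and lie in the strip $0\leq r_1-r_0\leq\ell$. So they lie on an increasing lattice path in this strip, invariant under translation by $(\ell,\ell)$.

Now a general choice of $(y_j)$ and $\delta$ also traces such a path: for increasing $t\in\RR$, record the indices of the intervals $(y_j,y_{j+1})$ containing $t$ and $t+\delta$. It suffices to show that every path is traced in this way, since the $x_i$ can then be placed in order along it. Up to a diagonal translation, which amounts to renumbering the $y_j$, a path is determined by its sequence of values $r_1-r_0$. This sequence is a closed walk with $2\ell$ steps $\pm1$ in $\{0,\dots,\ell\}$. For a traced path it counts the $y_j$ in the window $(t,t+\delta)$, so replacing $\delta$ by $1-\delta$ turns the walk upside down. Up to this symmetry and cyclic rotation there are two walks for $\ell=2$ and five for $\ell=3$. They are traced as follows, with lengths in units of $\frac1{12}$.
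\[
\begin{array}{c|cc|ccccc}
\text{walk}&0101&0121&010101&010121&012121&012321&121212\\ \hline
\text{gaps }y_{j+1}-y_j&6,6&2,10&4,4,4&2,5,5&2,2,8&1,1,10&4,4,4\\
\delta&3&3&3&3&3&3&6
\end{array}
\]

\smallskip
\emph{Step 2: $G(\phi)=\phi(p)-\phi(q)$ vanishes somewhere on $P$.} Suppose not. Exchanging $p$ and $q$ if necessary, we have $G\geq0$ on $\overline P$. Call the first and the last edge of a chain \emph{outer}, let a bar exchange them, and call the other edges \emph{inner}. From now on $i$ and $j$ denote outer edges of $E_1$ and $E_2$ respectively. In the original coordinates,
\[
G=z_i+z_{\bar\imath}-z_j-z_{\bar\jmath}+\delta-\chi.
\]
Fix $\phi^\circ\in P$, with $2\delta\notin\ZZ$ if $\ell_3=2$. Let $\phi$ minimise $G$ among the points of $\overline P$ with the same $\delta$.

The inequalities defining this slice have the form $z_a-z_b+c\delta\geq\text{integer}$. Here $c=0$ if $a,b$ lie in one chain or if $\ell_3=1$. Otherwise $c\in\{0,1\}$ if $a\in E_1$, and $c\in\{0,-1\}$ if $a\in E_2$. Draw an arrow $a\to b$ of \emph{weight} $c$ for each inequality which is an equality at $\phi$. If there is a directed path from $a$ to $b$ of total weight $c$, then
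\begin{equation}\label{eq:path}
z_a-z_b+c\delta\in\ZZ\qquad\text{and}\qquad z^\circ_a-z^\circ_b\geq z_a-z_b.
\end{equation}
If no arrow leaves a subset of $E_1\cup E_2$, we can lower $z$ slightly on it and stay in the slice. By minimality, the subset contains at least as many members of the list $j,\bar\jmath$ as of the list $i,\bar\imath$. Apply this to the sets reachable from $i$, from $\bar\imath$, and from either. After exchanging $j$ and $\bar\jmath$ if necessary, we obtain paths $i\rightsquigarrow j$ and $\bar\imath\rightsquigarrow\bar\jmath$.

\emph{Neither path in such a pair has weight $0$ or $1$.} Indeed, suppose the first has weight $\epsilon\in\{0,1\}$, and put $Y=Y(i,j,\epsilon)$ and $Y'=Y(\bar\imath,\bar\jmath,1-\epsilon)$. Then $s=\phi(Y)$ is an integer, and $\phi(Y')=\chi+G-s\geq\chi-s$. By \eqref{eq:path}, $\phi^\circ(Y)\geq s$ and $\phi^\circ(Y')\geq\chi-s$, so $u(Y)+u(Y')\geq\chi$. But $Y=\{p\}\cup C$ and $Y'^c=\{q\}\cup C$ with $C$ as in the statement, so $u(Y)+u(Y')=\chi-1$.

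If $\ell_3=1$ this is already a contradiction, so let $\ell_3=2$. Take the two paths to be simple. Each changes chain at least three times, since a single change gives weight $0$ or $1$. So each visits at least four elements of $E_1\cup E_2$, which has at most six, and the paths meet. Consequently there are paths $i\rightsquigarrow j$ for all four choices of $(i,j)$, and no such path has weight $0$ or $1$.

Cut a simple path $i\rightsquigarrow j$ into maximal runs inside one chain, and pair each run in $E_1$ with the following run. There are at least two pairs. In each pair one of the runs has only inner edges, as otherwise a path between outer edges would change chain just once. As there are at most two inner edges, the path consists of outer edges of $E_1$, then the unique inner edge $b_0\in E_2$, then the unique inner edge $a_0\in E_1$, then outer edges of $E_2$. Its three changes of chain must have weights $(0,-1,0)$ or $(1,0,1)$. Since $\delta\notin\ZZ$, the arrow $b_0\to a_0$ has only one weight, so the same alternative holds for all $(i,j)$. Normalising $z_{a_0}=0$, we get, for all $i,j$,
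\[
(z_i,z_{b_0},z_j)\equiv(\delta,\delta,0)\qquad\text{or}\qquad(z_i,z_{b_0},z_j)\equiv(-\delta,0,\delta)\pmod\ZZ.
\]

Now let $\delta$ vary in its component of $\RR\setminus\frac12\ZZ$, and let $z$ follow according to these formulas. For biconnected $Y$, the value $\phi(Y)$ is an integer plus $c\delta$ with $c\in\ZZ$ and $|c|\leq2$. It therefore crosses no integer, and $\phi$ stays in $\overline P$. The values $\phi(p)$ and $\phi(q)$ lie in the same interval $(u(p),u(p)+1)$, and are congruent to $\delta$ and $-2\delta$ in some order. So one of them decreases through this whole interval while the other increases. Thus $G$ changes sign on $\overline P$, a contradiction.
\end{proof}

\section{Fine compactified universal Jacobians}

\subsection{Curves and sheaves}
Let $X$ be a connected projective nodal curve over an algebraically closed field, with dual graph $\Gamma$. We identify subcurves with sets of vertices. By a \emph{sheaf} on $X$ we mean a torsion-free sheaf of rank $1$.

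A sheaf $F$ is uniquely of the form $\nu_*M$, where $\nu:X_N\to X$ normalises the set $N$ of nodes at which $F$ is not free and $M$ is a line bundle (see \cite{MV}). It is simple if and only if the graph $\Gamma_F=\Gamma\setminus N$ is connected.

For a subcurve $Y$, let $F_Y$ be the torsion-free quotient of $F|_Y$, and let $F^Y$ be the kernel of $F\to F_{Y^c}$. If $Y$ has arithmetic genus $h$, the degree of $F$ on $Y$ is $\chi(F_Y)-1+h$. Computing on $X_N$, we have
\begin{equation}\label{eq:chi}
\chi(F^Y)+\chi(F_{Y^c})=\chi(F),\qquad \chi(F_Y)-\chi(F^Y)=\val_{\Gamma_F}(Y).
\end{equation}
If $Y=Y_1\sqcup Y_2$ and no edge of $\Gamma_F$ joins $Y_1$ to $Y_2$, then $F_Y=F_{Y_1}\oplus F_{Y_2}$ and $F^Y=F^{Y_1}\oplus F^{Y_2}$.

\begin{lemma}\label{lem:smooth}
Let $F=\nu_*M$, and choose a point $x_a\in X_N$ over each node $a\in N$. Then $F$ is a limit of line bundles $L$ on $X$ with $\nu^*L=M(\sum x_a)$. For every subcurve $Y$, the difference $\chi(L_Y)-\chi(F_Y)$ is the number of nodes $a\in N$ joining $Y$ to $Y^c$ for which $x_a$ lies on the branch of $Y$.
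\end{lemma}

\begin{proof}
Let $y_a$ be the other point over $a$, and trivialise $M'=M(\sum x_a)$ at all $x_a$ and $y_a$. The kernels of the surjections
\[
\nu_*M'\to\cO_N,\qquad s\mapsto\big(s(x_a)-t\,s(y_a)\big)_{a\in N}
\]
form a flat family over the $t$-line. It gives $F$ for $t=0$, and line bundles with pull-back $M'$ for $t\neq0$. To pass from $\chi(F_Y)$ to $\chi(L_Y)$, one adds $1$ for each $x_a$ on a branch of $Y$ and subtracts $1$ for each node of $N$ with both branches in $Y$.
\end{proof}

The relative Picard space of a family of nodal curves is smooth, so line bundles follow any deformation of the curve. By the lemma, the line bundles on smooth curves are therefore dense in $\Simp^d_{g,n}$. In particular, \emph{$\Simp^d_{g,n}$ is irreducible}.

Below, $R$ is a complete discrete valuation ring with algebraically closed residue field. Let $\X/R$ be a smoothing of $X$ with regular total space. Two multidegrees on $X$ are \emph{equivalent} if they differ by the multidegree of a \emph{twister} $\cO_\X(\sum n_vX_v)$, where the $X_v$ are the components of $X$. By the matrix-tree theorem, there are $c(\Gamma)$ equivalence classes in each total degree.

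\begin{lemma}\label{lem:twist}
Let $U\subset\Pic(X)$ be open. Suppose that two line bundles on $\X$ with isomorphic generic fibres, and with special fibres in $U$, are always isomorphic. Then the multidegrees occurring in $U$ are pairwise inequivalent.
\end{lemma}

\begin{proof}
Suppose that $D$ and $D'$ occur in $U$ and differ by the twister $\mathcal T$. As $\Pic^D(X)$ is irreducible, it contains some $L\in U$ with $L\otimes\mathcal T|_X\in U$. Lift $L$ to $\cL$ on $\X$. Then $\cL\cong\cL\otimes\mathcal T$, so $D=D'$.
\end{proof}

\subsection{Stable sheaves}

\begin{definition}\label{def:stable}
Let $u$ be a stability condition of characteristic $\chi$ on $\Gamma$. A sheaf $F$ with $\chi(F)=\chi$ is \emph{stable} if $\chi(F_Y)>u(Y)$ for every biconnected $Y$. If $u$ comes from a universal stability condition $\m$, this says that the degree of $F$ on each biconnected subcurve of type $\tau$ is at least $\m(\tau)$. We write $\Jb(\m)$ or $\Jb(u)$ for the locus of stable sheaves in $\Simp^d_{g,n}$.
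\end{definition}

By (i) and \eqref{eq:chi}, the inequality for $Y^c$ is equivalent to $\chi(F^Y)\leq u(Y)$. So the inequalities for $Y$ and $Y^c$ together read
\begin{equation}\label{eq:stable}
\chi(F^Y)\leq u(Y)<\chi(F_Y).
\end{equation}
Note also that, if $Y$ is connected, then each connected component of $Y^c$ is biconnected.

\begin{lemma}\label{lem:schur}
A nonzero map $f:F\to G$ of stable sheaves is an isomorphism. Hence stable sheaves are simple. Moreover, on a family of nodal curves over $R$, two flat families of sheaves with isomorphic generic fibres and stable special fibres are isomorphic.
\end{lemma}

\begin{proof}
Let $Y$ be a connected component of the support of the image of $f$, and let $Z_1,\dots,Z_r$ be the connected components of $Y^c$. Then $f$ induces an injection $F_Y\to G^Y$ with cokernel of finite length, and so
\[
\chi-\sum u(Z_s)\leq\chi-\sum\chi(F^{Z_s})=\chi(F_Y)\leq\chi(G^Y)=\chi-\sum\chi(G_{Z_s})\leq\chi-\sum u(Z_s)-r.
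\]
Thus $r=0$ and $f$ is injective. Since $\chi(F)=\chi(G)$, it is an isomorphism.

For the last claim, multiply the generic isomorphism by a power of the uniformiser so that it extends over $R$ and is nonzero on the special fibre. It is then an isomorphism on the special fibre, hence everywhere.
\end{proof}

\begin{lemma}\label{lem:tree}
For each spanning tree $T$ of $\Gamma$ there is a stable sheaf $F$ with $\Gamma_F=T$.
\end{lemma}

\begin{proof}
Fix a root. For each edge of $T$, the side $Y$ not containing the root is biconnected. Choosing the multidegree from the leaves towards the root, we find $F$ with $\Gamma_F=T$, with $\chi(F)=\chi$, and with $\chi(F^Y)=u(Y)$ for all these $Y$. Then \eqref{eq:stable} holds whenever $\val_T(Y)=1$.

We continue by induction on $\val_T(Y)$. If $\val_T(Y)\geq2$, then $Y$ or $Y^c$ is disconnected in $T$, and we may assume that $Y$ is. Since $Y$ is connected in $\Gamma$, its $T$-components can be grouped into two nonempty sets $Y_1,Y_2$ which are connected in $\Gamma$. Both are joined to $Y^c$ by $T$. Hence $(Y_1,Y_2,Y^c)$ is a triangle, and $\val_T(Y)=\val_T(Y_1)+\val_T(Y_2)$. By induction and (ii),
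\begin{align*}
\chi(F^Y)&=\chi(F^{Y_1})+\chi(F^{Y_2})\leq u(Y_1)+u(Y_2)\leq u(Y),\\
\chi(F_Y)&=\chi(F_{Y_1})+\chi(F_{Y_2})\geq u(Y_1)+u(Y_2)+2>u(Y).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:regular}
Let $\X/R$ be a regular smoothing of $X$. Every line bundle of Euler characteristic $\chi$ on the generic fibre extends to a line bundle on $\X$ with stable special fibre.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:smooth} to the sheaves of Lemma~\ref{lem:tree}. All the resulting line bundles are stable, since $\chi(L_Y)\geq\chi(F_Y)$. By Lemma~\ref{lem:count}, stable line bundles have at least $c(\Gamma)$ different multidegrees. By Lemmas~\ref{lem:twist} and~\ref{lem:schur} these are pairwise inequivalent, so they represent all $c(\Gamma)$ classes. Take any extension of the given line bundle and multiply it by a suitable twister.
\end{proof}

\subsection{The correspondence with stability conditions}

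\begin{proposition}\label{prop:proper}
If $u$ is a universal stability condition, then $\Jb(u)$ is a fine compactified universal Jacobian.
\end{proposition}

\begin{proof}
\emph{Openness and finite type.} For $F$ stable and $Z$ biconnected, $u(Z)-\val(Z)<\chi(F^Z)\leq u(Z)$. Applying this to the connected components of the complement of a vertex, we see that the multidegree of $F$ is bounded. So $\Jb(u)$ is a finite union of strata on which $\Gamma$, $N$ and the multidegree are fixed. It is therefore constructible and quasi-compact.

It remains to check that instability is preserved by specialisation over $R$. After extending $R$, we may assume that the geometric generic fibre is destabilised by a biconnected subcurve $Y$ defined over the fraction field. The limit $Y_0$ of $Y$ is biconnected of the same type. Let $F$ be the special fibre of the family of sheaves, and let $Q$ be the flat limit of the destabilising quotient. Then $F_{Y_0}$ is the quotient of $Q$ by its torsion, so $\chi(F_{Y_0})\leq\chi(Q)\leq u(Y_0)$.

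\smallskip
\emph{Properness.} By Lemma~\ref{lem:schur}, $\Jb(u)$ is separated over $\Mb$. For a separated morphism of finite type to a Noetherian stack, the valuative criterion of properness need only be tested on discrete valuation rings whose generic point maps to a given dense open substack, and extensions of the ring are allowed \cite[Tag~0CQM]{Stacks} (compare \cite[7.3.10]{EGA}). So let $\X/R$ be a stable pointed curve with special fibre $X$ and smooth generic fibre. We must find a stable limit for a given line bundle of degree $d$ on the generic fibre.

The minimal resolution $\pi:\X'\to\X$ replaces some nodes of $X$ by chains of rational curves, and so subdivides $\Gamma$. Let $u'$ be as in Lemma~\ref{lem:subdivide}. By Lemma~\ref{lem:regular}, our line bundle extends to $\cL$ on $\X'$ with $u'$-stable special fibre $L$. We show that $\pi_*\cL$ is the required family.

Let $C$ be an exceptional chain, attached at $x$ and $y$. If it lies over a nonseparating node, each subchain $Z$ is biconnected with $u'(Z)=0$, and \eqref{eq:stable} gives $\deg L_Z\in\{0,1\}$. If it lies over a separating node, the subcurves $Y$ cut off on one side by the successive nodes on $C$ all have the same value $\chi(L_Y)=u'(Y)+1$, so $L$ has degree $0$ on each component of $C$. In both cases $L|_C$ has nonnegative degrees with sum at most $1$. Therefore
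\[
H^1(C,L|_C)=H^1(C,L|_C(-x))=H^1(C,L|_C(-y))=0,\qquad H^0(C,L|_C(-x-y))=0.
\]
The first vanishing gives $R^1\pi_*L=0$, and then $R^1\pi_*\cL=0$ by Nakayama's lemma. So the $R$-flat sheaf $\pi_*\cL$ has special fibre $F=\pi_*L$, and $\chi(F)=\chi$. The last vanishing says that $F$ is torsion-free.

Finally, let $Y\subset X$ be biconnected. Then $Y'=\pi^{-1}(Y)$ is biconnected and $F^Y=\pi_*(L^{Y'})$. The three vanishings of $H^1$ give $R^1\pi_*(L^{Y'})=0$. Hence $\chi(F^Y)=\chi(L^{Y'})\leq u'(Y')=u(Y)$, and $F$ is stable.
\end{proof}

Now let $\Jb$ be any fine compactified universal Jacobian, and write $\Jb(X)$ for its fibre over $X\in\Mb(k)$. Since $\Simp^d_{g,n}$ is irreducible, $\Jb$ dominates $\Mb$. By properness, every $\Jb(X)$ is nonempty.

\begin{lemma}\label{lem:deep}
The fibre $\Jb(X)$ contains a sheaf $F$ such that $\Gamma_F$ is a spanning tree.
\end{lemma}

\begin{proof}
Choose $F=\nu_*M\in\Jb(X)$ with $N$ maximal. The graph $\Gamma_F$ is connected. Suppose that it has a nonseparating edge. Rescaling the gluing of $M$ at that node gives a closed embedding $\mathbb G_m\to\Pic(X_N)$, $t\mapsto M_t$, with $M_1=M$.

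By openness, $\nu_*M_t\in\Jb(X)$ for general $t$. By properness there is a limit in $\Jb(X)$ as $t\to0$, given by a flat family $\F$ on $X_R$ for a finite extension $R$ of $k[[t]]$. The limit is not free at the nodes of $N$, by semicontinuity. It is free elsewhere, by maximality. Since $(X_N)_R$ is regular over $N$, the reflexive hull of $\nu^*\F$ is a line bundle. So $M_t$ has a limit in $\Pic(X_N)$, which is impossible for a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Given $\Jb$ of degree $d$, we construct $u$ with $\Jb=\Jb(u)$.

\smallskip
\emph{Curves with two components.} Let $X$ be a vine curve with a component $Y$ of type $\tau=(e,h,A)$. Let $\Sigma(X,Y)$ be the set of values $\chi(L_Y)$ for line bundles $L\in\Jb(X)$. Take $F$ as in Lemma~\ref{lem:deep}, and put $s=\chi(F_Y)-1$. Since $F$ is not free at $e-1$ nodes, Lemma~\ref{lem:smooth} and openness give $\{s+1,\dots,s+e\}\subset\Sigma(X,Y)$. Since $\Jb$ is separated, Lemma~\ref{lem:twist} gives $|\Sigma(X,Y)|\leq c(\Gamma)=e$. Hence
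\[
\Sigma(X,Y)=\{s+1,\dots,s+e\}.
\]
The pairs of type $\tau$ form an irreducible family. The condition that $\Sigma(X,Y)$ contain a given integer is open on it, because the relative Picard space is smooth. So any two of these sets are contained in a third, and they all coincide. Put $u(\tau)=s$. As $\chi(L_Y)+\chi(L_{Y^c})=\chi+e$, the least element of $\Sigma(X,Y^c)$ is $\chi-s$. This proves (i).

\smallskip
\emph{Arbitrary curves.} Let $F\in\Jb(X)$, and let $Y\subset X$ be biconnected. By Lemma~\ref{lem:smooth} and openness, $\Jb(X)$ contains a line bundle $L$ with $\chi(L_Y)=\chi(F_Y)$. Smooth all nodes of $X$ except those joining $Y$ to $Y^c$, and extend $L$ along this deformation. By openness we obtain a line bundle in $\Jb$ on a vine curve, with the same Euler characteristic on the deformation of $Y$. Hence $\chi(F_Y)>u(Y)$.

So every sheaf of $\Jb$ satisfies \eqref{eq:stable}. The value $u(\tau)+1$ is attained on vine curves, and therefore $\m(\Jb)=u+h$.

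\smallskip
\emph{Curves with three components.} Let $X$ have three smooth components which meet pairwise, and take $F$ as in Lemma~\ref{lem:deep}. Number the components so that $Y_1$ and $Y_2$ are the leaves of $\Gamma_F$. By \eqref{eq:chi} and \eqref{eq:stable}, $\chi(F^{Y_1})=u(Y_1)$, $\chi(F^{Y_2})=u(Y_2)$, and
\[
\chi-u(Y_1)-u(Y_2)=\chi(F_{Y_3})\in\{u(Y_3)+1,\,u(Y_3)+2\}.
\]
This is \eqref{eq:triangle}.

\smallskip
Thus $u$ is a universal stability condition and $\Jb\subset\Jb(u)$. This inclusion is open. It is also closed, because $\Jb$ is proper and $\Jb(u)$ is separated. As $\Jb(u)$ is irreducible, $\Jb=\Jb(u)$.

Conversely, let $u_0$ be a universal stability condition. By Proposition~\ref{prop:proper} we may apply the construction to $\Jb(u_0)$. It gives a function $u\geq u_0$. Both satisfy (i), so $u=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, Part~2]
Tensoring with a line bundle on the universal curve adds to $u(\tau)$ the degree of the bundle on a vine component of type $\tau$. It suffices to find finitely many orbits when Jacobians and line bundles of all degrees are allowed, because a bundle relating two Jacobians of degree $d$ has relative degree $0$.

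Call $(3,0,\emptyset)$ and $(2,0,\{i\})$ \emph{basic}. Using the relative dualising sheaf and the $n$ sections, we make $u$ vanish on the basic types in $\D_{g,n}$. Any other type $(e,h,A)$ with $e\geq2$ is the union of two members of a triangle in a stable graph, of types
\[
\begin{array}{ll}
(2,0,\{i\})\text{ and }(e,h,A\setminus\{i\}),&\text{if }i\in A;\\
(3,0,\emptyset)\text{ and }(e-1,h,\emptyset),&\text{if }A=\emptyset,\ e\geq3;\\
(3,0,\emptyset)\text{ and }(3,h-1,\emptyset),&\text{if }A=\emptyset,\ e=2.
\end{array}
\]
By (ii) and induction on $\kappa+|A|$, we get $0\leq u<\kappa+|A|$ on all types with $e\geq2$. By (i), this also bounds $\chi$. (If there is no such type, then $n\geq1$ and we make $\chi=0$ using a section.)

Now let $\tau$ have $e=1$. If $\tau=\tau^c$, then $u(\tau)$ is determined by $\chi$. Otherwise, the components of type $\tau$ sweep out a divisor on the universal curve. It has degree $-1$ on $\tau$, degree $1$ on $\tau^c$, and degree $0$ on the other types. Using it we make $u$ vanish on one of $\tau,\tau^c$. Only finitely many functions $u$ remain.
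\end{proof}

\subsection{Comparison with semi-classical Jacobians}
We begin with low genus.

\begin{proposition}\label{prop:lowgenus}
If $g\leq1$, or if $g=2$ and $n\leq5$, every universal stability condition is semi-classical.
\end{proposition}

\begin{proof}
A compatible polarisation inducing $u$ pushes forward to another such under any contraction. So we may assume that all vertices of $\Gamma$ have genus $0$ and are trivalent, counting markings. By Lemma~\ref{lem:blocks} we may then contract the bridges. What remains is a point, a cycle, two cycles with one common vertex, or a theta graph with $p$ and $q$ unmarked.

Every bivalent vertex carries a marking. So in the last case there are at most $n+3\leq8$ edges. Moreover $\{p\}\cup C$ and $\{q\}\cup C$ have the same type, and Proposition~\ref{prop:theta} applies. Together with Lemmas~\ref{lem:blocks} and~\ref{lem:cycle}, it gives in all cases a polarisation $\phi$ inducing $u$, with $\phi(p)=\phi(q)$ in the theta case.

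As $g\leq2$, each biconnected set or its complement has genus $0$. A set of type $(e,0,A)$ consists of the bivalent vertices whose markings lie in $A$, together with one of $p,q$ if $e=3$. So $\phi$ is compatible.
\end{proof}

\begin{example}[compare {\cite[Example~3.10]{Fav}}]\label{ex:two}
Let $g=2$ and $n\geq6$. Let $B$ be a set of six markings, named $a_i,b_i$ for $i\in\ZZ/3$, and put $A_i^\pm=\{a_i,b_i,a_{i\pm1}\}$. These six triples are distinct. No two are complementary in $B$, since each contains two of the $a_i$. Let $\mathcal B$ consist of all subsets of $B$ with at least four elements, and of one triple from each complementary pair, chosen so that $A_i^+\in\mathcal B$ and $A_i^-\notin\mathcal B$. Any two members of $\mathcal B$ meet. Set $\chi=2$ and
\[
u(2,0,A)=0,\qquad u(2,1,A)=1,\qquad u(3,0,A)=\begin{cases}1&\text{if }A\cap B\in\mathcal B,\\0&\text{otherwise,}\end{cases}
\]
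with any values satisfying (i) for $e=1$. Then (i) holds. The pairs $(e,h)$ of a triangle are $(2,0),(2,0),(2,1)$ or $(2,0),(3,0),(3,0)$, so \eqref{eq:triangle} holds too. Adding a constant to $u$ on the types with $1\in A$ gives examples in every degree.

Take the theta graph whose $i$-th chain runs from $p$ through a vertex marked $a_i$ and then a vertex marked $b_i$ to $q$. Put the other markings on $q$. The sets $Y_i^\pm=\{p\}\cup A_i^\pm$ are biconnected of type $(3,0,A_i^\pm)$. Every polarisation satisfies $\sum\phi(Y_i^+)=\sum\phi(Y_i^-)$, whereas $\sum u(Y_i^+)=\sum u(Y_i^-)+3$. So no polarisation induces $u$ on this graph.
\end{example}

The two remaining positive cases reduce to a statement about sequences.

\begin{lemma}\label{lem:GLL}
Let $u_1,\dots,u_K$ be integers with $u_{a+b}-u_a-u_b\in\{0,1\}$ whenever $a+b\leq K$. Then there is $x\in\RR$ with $u_a<ax<u_a+1$ for all $a$.
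\end{lemma}

\begin{proof}
We need $bu_a<a(u_b+1)$ for all $a,b$. This is clear for $a=b$. Otherwise, by induction on $a+b$,
\begin{align*}
bu_a&\leq bu_{a-b}+b(u_b+1)<a(u_b+1)&&\text{if }a>b,\\
bu_a&<a(u_{b-a}+1)+au_a\leq a(u_b+1)&&\text{if }a<b.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:fewpoints}
If $n=0$ or $(g,n)=(3,1)$, every universal stability condition is semi-classical.
\end{proposition}

\begin{proof}
Consider the types $\tau=(e,h,\emptyset)$ with $e\geq2$. They satisfy $1\leq\kappa\leq K:=2g-3+n$. We claim that $u(\tau)$ depends only on $\kappa$.

If $2\kappa\leq K$, join two vertices of genus $h$ by $e-1$ edges. Join each of them by one edge to a third vertex, of genus $g-1-\kappa$, which carries the marking if there is one. This graph is stable. The first two vertices have type $\tau$ and their union has type $(2,\kappa,\emptyset)$, so (ii) gives
\[
u(\tau)=\lfloor u(2,\kappa,\emptyset)/2\rfloor.
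\]
For $n=0$ this covers $\kappa<g-1$. Condition (i) then covers $\kappa>g-1$, and also $\kappa=g-1$, where $\tau=\tau^c$. For $(g,n)=(3,1)$ it covers $\kappa\leq2$, and there is only one type for each of $\kappa=3,4$. This proves the claim, and we write $u(\tau)=u_\kappa$.

For $a,b\geq1$ with $a+b\leq K$, there is a stable graph with three pairwise adjacent vertices on which $\kappa$ takes the values $a$, $b$ and $2g-2-a-b$. To see this, give each vertex valence $2$ or $3$ according to parity, and put the marking, if any, on the last one. Hence Lemma~\ref{lem:GLL} applies and yields a number $x$.

For $n=0$ we can take $x=\chi/(2g-2)$. Indeed, by (i) the lemma still applies after appending either $u_{2g-2}=\chi-1$ or $u_{2g-2}=\chi$. So the interval of admissible $x$ has points on both sides of $\chi/(2g-2)$.

Set $\phi(v)=x\kappa(v)$, adding $\chi-(2g-2)x$ at the marked vertex if there is one. On every $\Gamma\in\Ggn$ this is a compatible polarisation. It induces $u$ on the unmarked types with $e\geq2$, hence also on their complements. Lemma~\ref{lem:blocks} takes care of the bridges.
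\end{proof}

\begin{example}[compare {\cite[Examples~3.16 and~3.17]{Fav}}]\label{ex:high}
Let $g=3$ and $n\geq2$, or let $g\geq4$ and $n\geq1$. Put $B=\{2\}$ if $g=3$, and $B=\emptyset$ otherwise. For $1\notin A$, set
\[
u(e,h,A)=\begin{cases}1&\text{if }h\geq g-2\text{ and }B\subset A,\\0&\text{otherwise.}\end{cases}
\]
For $1\in A$, define $u$ by (i), with any $\chi$.

By the symmetry of \eqref{eq:triangle}, it suffices to check (ii) when $Y_3$ carries the marking $1$. Clearly $u(Y_1\cup Y_2)\geq\max(u(Y_1),u(Y_2))$. Also, $u(Y_1)$ and $u(Y_2)$ are not both $1$. For $g=3$ this is because of the marking $2$. For $g\geq4$ it is because the genus of the graph would be at least $2(g-2)+1>g$. So (ii) holds.

Take a $4$-cycle with successive vertices $w,v_1,w',v_2$, and double the edges $wv_1$ and $w'v_2$. Give $w$ genus $g-3$ and the markings in $B$. Give the other vertices genus $0$, and put the remaining markings on $w'$. Both $v_1$ and $v_2$ have type $(3,0,\emptyset)$, so a compatible polarisation takes equal values on $\{w,v_1\}$ and $\{w,v_2\}$. These sets have types $(2,g-2,B)$ and $(4,g-3,B)$, on which $u$ equals $1$ and $0$. Hence $u$ is not semi-classical.
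\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}, Part~1]
By Theorem~\ref{thmA}, the statement is one about universal stability conditions. Propositions~\ref{prop:lowgenus} and~\ref{prop:fewpoints} treat the listed pairs $(g,n)$. Examples~\ref{ex:two} and~\ref{ex:high} treat all other pairs, in every degree.
\end{proof}

\begin{remark}
Compatibility of the polarisations is part of the definition of a semi-classical Jacobian in \cite{Fav}. It is used in the counterexamples given there for $g\geq3$, as it is in Example~\ref{ex:high}. Our positive results and Example~\ref{ex:two} hold whether or not it is imposed. We make no claim about the sharpness of the list for $g\geq3$ if it is dropped.
\end{remark}

\end{document}
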